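# A Multiplicative Ergodic Theorem for linear equations without a cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Multiplicative Ergodic Theorem is extended to ergodic linear equations that have no initial value problem, such as eigenvalue equations with exponentially decaying hopping of infinite range. We assume only that a certain volume growth rate is not $-\infty$, and we identify the Lyapunov exponents with the corners of this rate as a function of an exponential weight. Applications include Oseledets decompositions for elliptic equations on cylinders and for differential equations with both advances and delays.

## 1. Introduction and Statement of Results

### 1.1. Introduction

Our aim is to prove a Multiplicative Ergodic Theorem (MET) for equations

$$\sum_{m\in\mathbb Z}H_{nm}(\omega)\,u_m=0,\qquad n\in\mathbb Z, \tag{1.1}$$

whose coefficients are stationary, ergodic, and exponentially decaying in $|n-m|$. Each term $u_n$ is coupled to the entire past and the entire future, so (1.1) cannot in general be solved forwards or backwards.

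The classical MET concerns recursions $u_{n+1}=A_nu_n$. It was proved by Oseledets [O] for matrices and extended to Hilbert spaces by Ruelle [R2] and to Banach spaces by Mañé [M] and Thieullen [T]. Proofs based on volume growth appear in [Ra, R1, R2] and, for Banach spaces, in [B, GQ]. All of these results start from a cocycle.

When (1.1) has finite range and invertible extreme coefficients, transfer matrices provide such a cocycle, and its exponents are related to determinants by formulas of Thouless type [D, HP]. For infinite range there are no transfer matrices. Li, Wang, You and Zhou [LWYZ] call this the "no cocycle" problem and describe it as one of the main obstacles in the dynamical approach to long-range operators. It has been overcome in two situations.

The first is the Aubry dual of a one-frequency analytic Schrödinger operator. Ge, Jitomirskaya, You and Zhou [GJYZ] defined its "dual Lyapunov exponents" as limits of the exponents of finite-range truncations, and showed that they are the corners of the complexified Lyapunov exponent of Avila's global theory [A]. Ge and Jitomirskaya [GJ] then constructed a limiting center cocycle. These arguments depend on Aubry duality. The second situation is that of a *small* potential. Here [LWYZ] studies the shift on an exponentially weighted space of solutions and obtains a center cocycle over any base, by perturbing a spectral gap of the constant coefficient equation.

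The same difficulty occurs for elliptic equations on cylinders and for functional differential equations of mixed type. For these there are asymptotic expansions in the autonomous case [AN], Floquet theory in the periodic case [K], and exponential dichotomies in asymptotically hyperbolic cases [MP, PSS]. For ergodic coefficients we know of no counterpart of the MET; see [Bo, §I] on the lack of one-dimensional tools for the continuum strip.

We solve the "no cocycle" problem in the measurable category. The base is any invertible ergodic system, and we assume no smallness, self-adjointness, duality or uniform gap. Our hypothesis is that (1.1) contracts the volume of sequences supported in a long window at no more than an exponential rate. For an eigenvalue equation this holds at all energies outside a polar set, and an example shows that it cannot be omitted.

The proof has three steps. As in the volume-based proofs of the MET [R1, R2, B], a lower bound on a determinant gives a lower bound on least expansion. Here that bound is a Carleman estimate with subexponential loss. The Carleman estimate then forces the solutions of any given exponential growth to form a finite-dimensional space, on which the shift is an ordinary cocycle. Finally, an index computation counts these solutions.

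The results are stated below. Section 2 treats volume growth, Section 3 proves the main theorem, and Section 4 contains the applications.

### 1.2. Statement of Results

#### 1.2.1. Covariant Operators and Volume Growth

Let $\sigma$ be an invertible, ergodic, measure preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $\mathcal B$ be a separable complex Banach space and let $0<\rho\le\infty$.

**Definition 1.1.** A *covariant operator of rate* $\rho$ is a matrix $H=(H_{nm})_{n,m\in\mathbb Z}$ of strongly measurable maps $H_{nm}:\Omega\to L(\mathcal B)$ such that $H_{nm}(\sigma\omega)=H_{n+1,m+1}(\omega)$ and
$$\sup_{\omega,n,m}e^{r|n-m|}\|H_{nm}(\omega)\|<\infty\qquad\text{for every }r<\rho .$$

For $\alpha,\beta\in(-\rho,\rho)$, let $X_{\alpha,\beta}$ be the space of sequences $u:\mathbb Z\to\mathcal B$ for which
$$\|u\|_{\alpha,\beta}^2=\sum_{n<0}e^{-2\alpha n}|u_n|^2+\sum_{n\ge0}e^{-2\beta n}|u_n|^2<\infty .$$
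The operator $H$ is bounded on each of these spaces, uniformly in $\omega$. For an open interval $J\subset(-\rho,\rho)$ we put $X_J=\bigcup_{\alpha,\beta\in J}X_{\alpha,\beta}$, and we write $\mathcal X=X_{(-\rho,\rho)}$. The shift $(Su)_n=u_{n+1}$ satisfies $H(\sigma\omega)S=SH(\omega)$.

Suppose now that $\mathcal B=\mathbb C^d$. For $|a|<\rho$, let $H^a$ be the operator on $\ell^2$ with entries $e^{-an}H_{nm}e^{am}$. Let $T_N$ be the restriction of $H^a$ to sequences supported in $[0,N)$. It multiplies $2dN$-dimensional real volume by $\det(T_N^*T_N)$. We define

$$F_N(a)=\tfrac12\log\det(T_N^*T_N),\qquad \ell(a)=\ell_H(a)=\inf_{N\ge1}\frac1N\,\mathbb E F_N(a)\in[-\infty,\infty). \tag{1.2}$$

By Lemma 2.1 below, $\ell(a)$ is also the logarithm of the Fuglede–Kadison determinant of $H^a$.

#### 1.2.2. Statement of the MET

For $|\lambda|<\rho$, let
$$\mathcal E_\lambda(\omega)=\{u:\ H(\omega)u=0,\ \ |u_n|\le e^{\lambda n+o(|n|)}\text{ as }n\to\pm\infty\}.$$

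**Definition 1.2.** We say that $H$ *admits an Oseledets decomposition* if there are a nonrandom set $\Lambda$, closed and discrete in $(-\rho,\rho)$, and integers $m_\lambda\geq1$ for $\lambda\in\Lambda$, such that the following hold almost surely.

**(a) (Splitting)** We have $\dim\mathcal E_\lambda=m_\lambda$ for $\lambda\in\Lambda$, and $\mathcal E_\lambda=0$ otherwise. Moreover
$$\ker H\cap\mathcal X=\bigoplus_{\lambda\in\Lambda}\mathcal E_\lambda\quad\text{(finite sums)},$$
and for $u\in\mathcal E_\lambda\setminus\{0\}$ and $|\lambda|<r<\rho$,
$$\lim_{n\to\pm\infty}\frac1n\log\|S^nu\|_{-r,r}=\lambda .$$

**(b) (Green's functions)** For each component $J$ of $(-\rho,\rho)\setminus\Lambda$, the map $H:X_J\to X_J$ is bijective. Its inverse $G^J$ is bounded from $X_{\alpha,\beta}$ to $X_{\alpha',\beta'}$ whenever $\alpha'<\alpha$ and $\beta<\beta'$ all lie in $J$. In particular, for $a\in J$ and $\varepsilon>0$,
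$$\|G^J_{nm}\|\le C(\omega,a,\varepsilon)\,e^{a(n-m)+\varepsilon|n|}. \tag{1.3}$$

**(c) (Half-line solutions)** Let $u\in\mathcal X$ satisfy $(Hu)_n=0$ for $n\ge0$, and let $a\in(-\rho,\rho)\setminus\Lambda$. There are unique $u^\lambda\in\mathcal E_\lambda$, $\lambda>a$, all but finitely many zero, with
$$u_n=\sum_{\lambda>a}u^\lambda_n+O(e^{an})\qquad(n\to+\infty).$$

We call the elements of $\Lambda$ the *Lyapunov exponents* of $H$. Our main result is the following.

**Theorem 1.3.** *Let $H$ be a covariant operator of rate $\rho$ with $\mathcal B=\mathbb C^d$. Assume that $\ell(a)>-\infty$ for at least one $a\in(-\rho,\rho)$. Then the following hold.*

1. *For $0<r<\rho$, the space $\ker H\cap X_{-r,r}$ has a finite, almost surely constant dimension $k$. In a measurable basis, $S$ acts on it as a $GL(k,\mathbb C)$ cocycle which is bounded together with its inverse.*
2. *$H$ admits an Oseledets decomposition.*
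3. *(Jensen formula) The function $\ell$ is finite, convex and piecewise affine, with integer slopes. Its corners are exactly the Lyapunov exponents, and*
$$m_\lambda=\ell'(\lambda+)-\ell'(\lambda-).$$

**Corollary 1.4.** *Let $H$ be any covariant operator of rate $\rho$ with $\mathcal B=\mathbb C^d$. Then Theorem 1.3 applies to $H-E$ for all $E\in\mathbb C$ outside a polar set. If $H$ is self-adjoint, with density of states measure $\nu$, it applies whenever*
$$\int\log|t-E|\,d\nu(t)>-\infty. \tag{1.4}$$

Polar sets have Hausdorff dimension zero. Condition (1.4) holds at every $E$ when $\nu$ is Hölder continuous.

**Remark 1.5.** The hypothesis of Theorem 1.3 holds if some $H^a$ has a uniformly bounded inverse. This covers the small potentials of [LWYZ]. It also contains the usual integrability condition. Indeed, write $u_{n+1}=A_nu_n$ in the form $(1+\|A_n\|)^{-1}(u_{n+1}-A_nu_n)=0$. A triangular minor then gives $\ell(0)\ge-d\,\mathbb E\log(1+\|A_0\|)$.

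**Remark 1.6.** Some hypothesis is needed, even for a scalar self-adjoint operator. Let $\Omega=\{\pm1\}$, $\sigma\omega=-\omega$, and
$$H=\exp\big(\tfrac12(S+S^{-1})\big)+\omega(-1)^n.$$
For every $k\in\mathbb C$, the sequence $u_n=e^{ikn}\big(1-\omega(-1)^ne^{\cos k}\big)$ solves $Hu=0$. Thus every $\mathcal E_\lambda$ is infinite dimensional.

**Remark 1.7.** Our conclusions are measurable, as in the classical MET, and the exceptional set of $\omega$ depends on the equation. We do not obtain the continuous or analytic bundles which [GJ, LWYZ] construct under their stronger assumptions.

#### 1.2.3. Compact Coefficients and Applications

On the von Neumann algebra of essentially bounded covariant operators on $\ell^2(\mathbb Z;\mathcal B)$, with $\mathcal B$ a Hilbert space, we use the trace $\tau(A)=\mathbb E\operatorname{tr}A_{00}$. We write $n_A(t)=\tau\big(1_{[0,t]}(|A|)\big)$.

**Theorem 1.8.** *Let $K$ be a covariant operator of rate $\rho$ on a separable Banach space $\mathcal B$. Assume there are uniformly bounded finite rank projections $p_j$ on $\mathcal B$ such that $\sup_\omega\|(1-p_j)K_{0m}(\omega)\|\to0$ for each $m$. Then $1-zK$ admits an Oseledets decomposition for all $z\in\mathbb C$ outside a polar set.*

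*If $\mathcal B$ is a Hilbert space, the conclusion holds for every $z$ such that, for some $|a|<\rho$ and $t_0>0$,*
$$\int_0^{t_0}n_{(1-zK)^a}(t)\,\frac{dt}t<\infty. \tag{1.5}$$

We apply this to two classes of operators $L=L_\omega$. In both, the coefficients are jointly measurable and uniformly bounded, and replacing $\omega$ by $\sigma\omega$ translates them by $1$ in $x$.

- **Elliptic operators.** $L=-\operatorname{div}(A\nabla)+b\cdot\nabla+V$ on $\{(x,y)\}=\mathbb R\times M$, where $M$ is a bounded Lipschitz domain and $\operatorname{Re}A\ge c>0$. We impose Dirichlet or conormal boundary conditions, and take $\mathcal B=L^2((0,1)\times M)$.
- **Operators of mixed type.** $Lu(x)=u'(x)-\sum_{j=1}^qA_j(x)u(x+r_j)$, with real shifts $r_j$ of either sign. Here $\mathcal B=L^2((0,1);\mathbb C^d)$.

We identify a function $u$ with the sequence of its restrictions to the cells $n<x<n+1$.

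**Corollary 1.9.** *For all $E\in\mathbb C$ outside a polar set, the weak solutions of $Lu=Eu$ satisfy Definition 1.2(a) with $\rho=\infty$. In particular, for each $r$, the solutions which are $O(e^{r|n|})$ almost surely form a finite-dimensional space.*

*If $L$ is elliptic and self-adjoint, this holds at every real $E$ with $\int_0^1\nu([E-t,E+t])\,dt/t<\infty$, where $\nu(\cdot)=\tau(1_{(\cdot)}(L))$. For $L=-\Delta+V$ on $\mathbb R\times(0,1)$, it holds at every $E\in\mathbb C$.*

Lastly, let $v(x)=\sum v_ke^{2\pi ikx}$ be analytic in $|\operatorname{Im}x|<\eta$, and let $\vartheta$ be irrational. Denote by $\gamma(E,y)$ the Lyapunov exponent at energy $E$ of the Schrödinger operator with potential $v(x+n\vartheta+iy)$. The Aubry dual is
$$\widehat H=\sum_kv_kS^k+2\cos2\pi(x+n\vartheta),$$
which has rate $\rho=2\pi\eta$.

**Corollary 1.10.** *Theorem 1.3 applies to $\widehat H-E$ for every $E\in\mathbb C$, and $\ell(a)=\gamma(E,-a/2\pi)$.*

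For real $v$ and $E$, the multiplicative Jensen formula of [GJYZ] identifies the corners of this function with $\pm$ the dual Lyapunov exponents. Those below $\rho$ are therefore growth rates of actual solutions of the infinite-range equation, with the same multiplicities.

### 1.3. Notation

1. $P_I$ is multiplication by the indicator of $I\subset\mathbb Z$. We write $\chi_p=P_{[p,\infty)}$ and $\chi=\chi_0$.
2. $H^*$ is the covariant operator with entries $(H_{mn})^*$. Thus $(H^a)^*=(H^*)^{-a}$.
3. If $\alpha'\le\alpha$ and $\beta\le\beta'$, then $X_{\alpha,\beta}\subset X_{\alpha',\beta'}$. The inclusion is compact when both inequalities are strict and $\dim\mathcal B<\infty$.
4. The entries of $[H,\chi]$ vanish unless $n$ and $m$ are on opposite sides of $-\tfrac12$. Hence, for all $0<r<\rho$,
$$\|[H,\chi]_{nm}\|\le C_re^{-r(|n|+|m|)},\qquad [H,\chi]:X_{-r,r}\to X_{r,-r}\ \text{ is bounded}. \tag{1.6}$$
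5. In Sections 2 and 3, $\mathcal B=\mathbb C^d$. The letter $C$ denotes constants which may change from line to line.

## 2. Volume Growth and Least Expansion

We first establish the basic properties of $\ell$. We then use them to bound $H$ from below on half-lines.

### 2.1. Basic Properties of the Growth Rate

For $\varepsilon>0$, define $F_N^\varepsilon$ and $\ell^\varepsilon$ as in (1.2), with $T_N^*T_N+\varepsilon$ in place of $T_N^*T_N$.

**Lemma 2.1.**

1. *For each $a$ and $\varepsilon$, almost surely $F_N(a)/N\to\ell(a)$ and $F^\varepsilon_N(a)/N\to\ell^\varepsilon(a)$. Moreover, $\ell^\varepsilon(a)\downarrow\ell(a)$ as $\varepsilon\downarrow0$.*
2. *The functions $F_N$ and $\ell$ are convex. In particular, $\ell$ is finite everywhere or identically $-\infty$.*
3. *We have $\ell(a)=\tau(\log|H^a|)$ and $\ell_{H^*}(-a)=\ell_H(a)$.*

*Proof.* **Item 1.** Put $\mathcal A=(H^a)^*H^a$, so that $T_N^*T_N$ is the compression of $\mathcal A$ to $[0,N)$. Fischer's inequality for positive semidefinite block matrices gives
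$$F_{N+M}(\omega)\le F_N(\omega)+F_M(\sigma^N\omega),$$
and likewise for $F^\varepsilon$. Both are at most $CN$. Kingman's subadditive ergodic theorem yields the limits, and shows that the infima in (1.2) are limits as well. The last assertion follows from monotone convergence, on exchanging $\inf_\varepsilon$ and $\inf_N$.

**Item 2.** By the Cauchy–Binet formula,
$$e^{2F_N(a)}=\sum_Y|\det H_{Y,[0,N)}|^2\,e^{2aq(Y)},$$
where $Y$ runs over sets of $dN$ scalar rows and the $q(Y)$ are integers. So $F_N$ is convex, and so is $\ell=\lim\mathbb EF_N/N$. A convex function from an open interval to $[-\infty,\infty)$ that takes the value $-\infty$ is identically $-\infty$.

**Item 3.** Write $P=P_{[0,N)}$. By exponential decay, the trace norm of $P\mathcal A(1-P)$ is bounded uniformly in $N$ and $\omega$. Therefore $N^{-1}\mathbb E\operatorname{tr}(P\mathcal AP)^k\to\tau(\mathcal A^k)$ for each $k\geq1$. Polynomial approximation gives $\ell^\varepsilon(a)=\frac12\tau(\log(\mathcal A+\varepsilon))$, and we let $\varepsilon\downarrow0$. Since $\tau$ is a trace, $(H^a)^*H^a$ and $H^a(H^a)^*$ have the same moments. This proves the second identity. ∎

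Item 3 is a Szegő-type formula; see [LT] for such formulas over amenable groups.

**Lemma 2.2.** *Let $H_z$ be a family of covariant operators, holomorphic in $z$ on a domain $U$, with bounds locally uniform in $z$. If $\ell_{H_z}(0)>-\infty$ for one $z$, then this holds for all $z\in U$ outside a polar set.*

*Proof.* The quantity $F_N(0)$ is the logarithm of the norm of the exterior product of $dN$ vectors that depend holomorphically on $z$. It is therefore subharmonic in $z$, allowing the constant $-\infty$. It is locally bounded above uniformly in $\omega$, so $\mathbb EF_N(0)$ is subharmonic by the theorems of Fatou and Fubini. The functions $2^{-k}\mathbb EF_{2^k}(0)$ decrease to $\ell_{H_z}(0)$, which is thus subharmonic and not identically $-\infty$. Such a function equals $-\infty$ only on a polar set. ∎

### 2.2. A Carleman Estimate

**Definition 2.3.** A matrix $H$ *has property* $(\mathrm C_a)$ if, for each small $\varepsilon>0$, there is a $C$ such that for all $u\in X_{a,a}$,
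$$\|u\|_{a,a+\varepsilon}\le C\|Hu\|_{a,a}\quad\text{if }u=\chi u,\qquad\quad \|u\|_{a-\varepsilon,a}\le C\|Hu\|_{a,a}\quad\text{if }\chi u=0 .$$

**Proposition 2.4.** *If $\ell(a)>-\infty$, then $H(\omega)$ has property $(\mathrm C_a)$ almost surely.*

*Proof.* The reflection $n\mapsto-1-n$ replaces $\sigma$ by $\sigma^{-1}$ and $a$ by $-a$, and preserves the growth rate. So it suffices to prove the first estimate.

Put $T=H^a$, and let $t_n:\mathbb C^d\to\ell^2$ be its $n$-th block column. Let $\Pi_n$ be the orthogonal projection onto the closed span of the ranges of $t_m$, $m\ge n$. Define
$$D_n=t_n^*(1-\Pi_{n+1})t_n,\qquad\text{so that } D_n(\omega)=D_0(\sigma^n\omega).$$

**The mean of $\log\det D_0$.** Define $D_0^{(j)}$ in the same way as $D_0$, projecting only onto the span of $t_1,\dots,t_j$. Then $D_0^{(j)}\downarrow D_0$. Gram–Schmidt orthogonalization from right to left gives
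$$2F_N(a)=\sum_{n=0}^{N-1}\log\det D_0^{(N-1-n)}(\sigma^n\omega).$$
The summands are uniformly bounded above. Taking expectations and using monotone convergence, we obtain $\mathbb E\log\det D_0=2\ell(a)$. In particular, $\log\det D_0$ is integrable.

**Volume growth modulo the future.** Let $B_N=(1-\Pi_N)T_N$. The same orthogonalization gives $\det(B_N^*B_N)=\prod_{n=0}^{N-1}\det D_n$. By Birkhoff's theorem, almost surely every $B_N$ is injective and
$$\frac1{2N}\log\det(B_N^*B_N)\to\ell(a). \tag{2.1}$$

**Least expansion.** Let $s_N>0$ be the smallest singular value of $B_N$. Since $B_N^*B_N\le T_N^*T_N$, for every $\delta>0$ we have
$$\det(B_N^*B_N)\le\frac{s_N^2}{\delta}\det(B_N^*B_N+\delta)\le\frac{s_N^2}{\delta}\,e^{2F_N^\delta(a)}.$$
By (2.1) and Lemma 2.1, $\liminf N^{-1}\log s_N\ge\ell(a)-\ell^\delta(a)$ almost surely. Letting $\delta\downarrow0$ along a sequence, we find $s_N^{-1}\le e^{o(N)}$.

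Now let $w\in\ell^2$ be supported in $[0,\infty)$. Since $T\chi_Nw$ lies in the range of $\Pi_N$, we have $(1-\Pi_N)Tw=B_NP_{[0,N)}w$. Hence $|w_n|\le s_{n+1}^{-1}\|Tw\|$, and
$$\sum_{n\ge0}e^{-2\varepsilon n}|w_n|^2\le\Big(\sum_{n\ge0}e^{-2\varepsilon n}s_{n+1}^{-2}\Big)\|Tw\|^2 .$$
The series in parentheses converges for every $\varepsilon>0$. Taking $w_n=e^{-an}u_n$ gives the estimate. ∎

## 3. Lyapunov Exponents for Covariant Operators

We begin with a deterministic statement, to be applied for each $\omega$ separately. We deduce Theorem 1.3 from it and from two lemmas on the slopes of $\ell$. The three deferred proofs follow.

### 3.1. A Deterministic Fredholm Alternative

**Proposition 3.1.** *Let $H$ be a fixed matrix with $\|H_{nm}\|\le C_re^{-r|n-m|}$ for all $r<\rho$. Assume that $H$ and $H^*$ have property $(\mathrm C_a)$ for all rational $a\in(-\rho,\rho)$.*

1. *Each space $\ker H\cap X_{\alpha,\beta}$ is finite dimensional.*
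2. *Let $J$ be an open interval with $\ker H\cap X_J=0$ and $\ker H^*\cap X_{-J}=0$. Then $H:X_J\to X_J$ is bijective, and its inverse has the bounds of Definition 1.2(b).*

### 3.2. Proof of Theorem 1.3

#### 3.2.1. Derivation from Proposition 3.1

By Lemma 2.1, both $\ell_H$ and $\ell_{H^*}$ are finite everywhere. By Proposition 2.4, the hypotheses of Proposition 3.1 hold on an invariant set of full measure.

**The cocycle.** For $0<r<\rho$, let $\mathcal N_r(\omega)=\ker H(\omega)\cap X_{-r,r}$. This space is finite dimensional. The shift maps $\mathcal N_r(\omega)$ onto $\mathcal N_r(\sigma\omega)$, and $\|S^{\pm1}\|\le e^r$ on $X_{-r,r}$. By Appendix B, the dimension is measurable, hence almost surely constant, and there is a measurable orthonormal basis. This proves Item 1.

**The splitting.** For rational $r$, apply the two-sided MET for matrix cocycles [O; Ar, Theorem 3.4.11]. It gives finitely many nonrandom numbers $\mu$ and a splitting $\mathcal N_r=\bigoplus_\mu\mathcal N_{r,\mu}$ into spaces of constant dimension, with
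$$\lim_{n\to\pm\infty}\frac1n\log\|S^nu\|_{-r,r}=\mu\qquad\text{for }u\in\mathcal N_{r,\mu}\setminus\{0\}.$$
For a general $u\ne0$, the limit at $+\infty$ is the largest $\mu$ for which $u$ has a nonzero component, and the limit at $-\infty$ is the smallest.

Suppose $|\alpha|,|\beta|<r$ and $u\in X_{\alpha,\beta}$. Comparing weights gives $\|S^nu\|_{-r,r}\le e^{\beta n}\|u\|_{\alpha,\beta}$ for $n\ge0$, and $\|S^nu\|_{-r,r}\le e^{\alpha n}\|u\|_{\alpha,\beta}$ for $n\le0$. So a solution in $X_{\alpha,\beta}$ has components only in those $\mathcal N_{r,\mu}$ with $\alpha\le\mu\le\beta$. Conversely, $|u_n|\le\|S^nu\|_{-r,r}$.

It follows that $\mathcal E_\lambda=\mathcal N_{r,\lambda}$ for $|\lambda|<r$, where the right side is zero if $\lambda$ is not one of the $\mu$. It also follows that
$$\ker H\cap X_{\alpha,\beta}\subset\bigoplus_{\alpha\le\lambda\le\beta}\mathcal E_\lambda. \tag{3.1}$$
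This proves (a), with $\Lambda=\{\lambda:\mathcal E_\lambda\ne0\}$. The growth rate for irrational $r$ follows because $\|\cdot\|_{-r,r}$ is monotone in $r$.

**Green's functions and slopes.** Let $\Lambda^*$ be the corresponding set for $H^*$, and put $\Lambda'=\Lambda\cup(-\Lambda^*)$. By (3.1) for $H$ and for $H^*$, Proposition 3.1(2) applies to each component $J$ of $(-\rho,\rho)\setminus\Lambda'$. The inverse $G^J$ is covariant by uniqueness, and is measurable by Appendix B. Define
$$\kappa(J)=\sum_{n,m}\operatorname{tr}\big([H,\chi]_{nm}\,G^J_{mn}\big).$$
The sum converges absolutely by (1.3) and (1.6).

**Lemma 3.2.** *The number $\kappa(J)$ is almost surely a constant integer, and $\ell$ is affine on $J$ with slope $\kappa(J)$.*

**Lemma 3.3.** *If $J$ and $J'$ are the components immediately to the left and right of $\lambda\in\Lambda'$, then $\kappa(J')-\kappa(J)=\dim\mathcal E_\lambda$.*

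These lemmas show that $\ell'$ jumps by $\dim\mathcal E_\lambda$ at every $\lambda$. Apply them also to $H^*$, and recall that $\ell_{H^*}(-a)=\ell_H(a)$. We find $\Lambda=-\Lambda^*=\Lambda'$. This proves (b) and Item 3.

**Half-line solutions.** We show that (c) follows from (a) and (b) for any $\mathcal B$. Let $u$ be as in (c), and let $J$ be the component containing $a$. By (1.6), the sequence $f=H\chi u=[H,\chi]u$ lies in $X_{r,-r}$ for all $r<\rho$. By (b), $G^Jf\in X_{a,a}$.

The difference $\chi u-G^Jf$ belongs to $\ker H\cap\mathcal X$, so it is a finite sum $\sum u^\lambda$. The terms with $\lambda<a$ are $O(e^{an})$ as $n\to+\infty$, which gives the expansion. A nonzero sum of terms with $\lambda>a$ has forward growth rate greater than $a$, by (a). This gives uniqueness and completes the proof of Theorem 1.3. ∎

#### 3.2.2. Proof of Proposition 3.1

Let $\alpha'<\alpha$ and $\beta<\beta'$, and choose $r<\rho$ larger than the absolute values of these four numbers. We claim that
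$$\|u\|_{\alpha',\beta'}\le C\big(\|Hu\|_{\alpha,\beta}+\|u\|_{-r,r}\big)\qquad\text{for }u\in X_{\alpha,\beta}. \tag{3.2}$$

Choose a rational $b\in(\beta,\beta')$. Then $\chi u\in X_{b,b}$ and $H\chi u=\chi Hu+[H,\chi]u$. We have $\|\chi Hu\|_{b,b}\le\|Hu\|_{\alpha,\beta}$, and (1.6) gives $\|[H,\chi]u\|_{b,b}\le C\|u\|_{-r,r}$. So $(\mathrm C_b)$ bounds $\|\chi u\|_{\alpha',\beta'}$ by the right side of (3.2). A rational number in $(\alpha',\alpha)$ gives the same bound for $(1-\chi)u$. This proves (3.2).

**Item 1.** On $\ker H\cap X_{\alpha,\beta}$, the norms $\|\cdot\|_{\alpha',\beta'}$ and $\|\cdot\|_{-r,r}$ are equivalent by (3.2). The inclusion $X_{\alpha',\beta'}\subset X_{-r,r}$ is compact, so this space is finite dimensional.

**Item 2.** Suppose the four parameters lie in $J$. Then the last term in (3.2) can be dropped. Otherwise there would be $u_j\in X_{\alpha,\beta}$ with $\|u_j\|_{\alpha',\beta'}=1$ and $\|Hu_j\|_{\alpha,\beta}\to0$. A subsequence would converge weakly in $X_{\alpha',\beta'}$, and strongly in $X_{-r,r}$, to an element of $\ker H\cap X_J=0$. This contradicts (3.2).

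The same argument for $H^*$ and $-J$ gives
$$\|v\|_{-\alpha,-\beta}\le C\|H^*v\|_{-\alpha',-\beta'}\qquad\text{for }v\in X_{-\alpha',-\beta'}.$$
Under the $\ell^2$ pairing, $X_{-\alpha,-\beta}$ is dual to $X_{\alpha,\beta}$. So for $f\in X_{\alpha,\beta}$, the functional $H^*v\mapsto\langle f,v\rangle$ is well defined on a subspace of $X_{-\alpha',-\beta'}$ and has norm at most $C\|f\|_{\alpha,\beta}$. It is represented by some $u\in X_{\alpha',\beta'}$. Then $Hu=f$ and $\|u\|_{\alpha',\beta'}\le C\|f\|_{\alpha,\beta}$. Injectivity on $X_J$ was assumed. ∎

#### 3.2.3. Proof of Lemma 3.2

The constant in (1.3) need not be integrable, so we compute the derivative of $F_N$ in probability.

Fix $a\in J$ and $\delta>0$ with $[a-3\delta,a+3\delta]\subset J$. Put $T=H^a$ and $G_{nm}=e^{-an}G^J_{nm}e^{am}$. Applying (1.3) at $a\pm\delta$, we get
$$\|G_{km}\|\le C(\omega)e^{-\delta|k-m|+\delta|k|}\le C(\omega)e^{2\delta|k|-\delta|m|}.$$
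Also $\|[T,\chi]_{nk}\|\le Ce^{-3\delta(|n|+|k|)}$. Define $R_p=[T,\chi_p]G$. By these bounds and covariance, there is a finite measurable function $c$ such that
$$\|(R_p)_{nm}\|\le c(\sigma^p\omega)\,e^{-\delta(|n-p|+|m-p|)}. \tag{3.3}$$
In particular, $R_p$ is of trace class on $\ell^2$. Conjugation by $e^{an}$ leaves diagonal entries unchanged, so $\operatorname{tr}R_p=\kappa(J)(\sigma^p\omega)$.

**Integrality and constancy.** The operator $T\chi_pG=\chi_p+R_p$ is a bounded idempotent on $\ell^2$. By Appendix A, $\operatorname{tr}R_p$ is an integer. With $I=[0,N)$, put
$$Q=TP_IG=P_I+R_0-R_N .$$
This is an idempotent onto the range of $T_N$, and it has rank $dN$, as does $P_I$. Hence $\operatorname{tr}R_0=\operatorname{tr}R_N$. Taking $N=1$ shows that $\kappa=\kappa(J)$ is invariant under $\sigma$, and so it is constant.

**The derivative of $F_N$.** Let $\mathsf x$ be multiplication by $n$, and let $\Pi$ be the *orthogonal* projection onto the range of $T_N$. This range consists of exponentially decaying sequences, so $\mathsf x\Pi$ and $\mathsf xQ$ are bounded operators of finite rank. Since $\partial_aT=T\mathsf x-\mathsf xT$, Jacobi's formula for the derivative of a determinant gives
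$$F_N'(a)=\operatorname{tr}\mathsf x(P_I-\Pi)=\operatorname{tr}\mathsf x(R_N-R_0)-\operatorname{tr}\mathsf x(\Pi-Q). \tag{3.4}$$

Put $c_N=c(\omega)+c(\sigma^N\omega)$. By (3.3), the first term on the right equals
$$N\kappa+\operatorname{tr}(\mathsf x-N)R_N-\operatorname{tr}\mathsf xR_0=N\kappa+O(c_N).$$
For the second term, note that $\Pi$ and $Q$ have the same range, so $\Pi-Q=Q\Pi(1-Q)$. Since $(1-Q)Q=0$,
$$\operatorname{tr}\mathsf x(\Pi-Q)=\operatorname{tr}\big((1-Q)\,\mathsf xQ\,\Pi\big)=\operatorname{tr}\big((1-Q)[\mathsf x,Q]\,\Pi\big).$$
By (3.3), the commutator $[\mathsf x,Q]=[\mathsf x,R_0]-[\mathsf x,R_N]$ has trace norm $O(c_N)$, and $\|1-Q\|\le1+O(c_N)$. Thus (3.4) yields
$$|F_N'(a)-N\kappa|\le C(1+c_N)^2,$$
with $C$ independent of $N$ and $\omega$.

**Conclusion.** The law of $c\circ\sigma^N$ does not depend on $N$. Therefore $F_N'(a)/N\to\kappa$ in probability. Divide the convexity inequality $F_N(b)\ge F_N(a)+(b-a)F_N'(a)$ by $N$ and pass to the limit. We obtain
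$$\ell(b)\ge\ell(a)+\kappa(b-a)\qquad\text{for all }b.$$
This holds for every $a\in J$ with the same $\kappa$. Exchanging $a$ and $b$ within $J$ gives equality. ∎

#### 3.2.4. Proof of Lemma 3.3

Choose $r$ close enough to $\rho$ that $(-r,r)$ meets both $J$ and $J'$. Consider the bounded operator
$$\mathcal P=(G^{J'}-G^J)[H,\chi]\qquad\text{on }X_{-r,r}.$$
Every vector in its range solves $Hu=0$ and lies in some $X_{\alpha,\beta}$ with $\alpha\in J$ and $\beta\in J'$. By (3.1), the range is contained in $\mathcal E_\lambda$.

Conversely, let $u\in\mathcal E_\lambda$. Then $\chi u\in X_{J'}$ and $(1-\chi)u\in X_J$, while
$$[H,\chi]u=H\chi u=-H(1-\chi)u .$$
Hence $\mathcal Pu=\chi u+(1-\chi)u=u$. So $\mathcal P$ is a projection onto $\mathcal E_\lambda$, and its trace is $\dim\mathcal E_\lambda$. Computed in the coordinate basis, the same trace is $\kappa(J')-\kappa(J)$. ∎

## 4. Proofs of the Applications

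### 4.1. Proof of Corollary 1.4

For large $|E|$, the operator $H-E$ has a uniformly bounded inverse on $\ell^2$, so $\ell_{H-E}(0)>-\infty$. Lemma 2.2 gives the first assertion. When $H$ is self-adjoint, Lemma 2.1(3) shows that $\ell_{H-E}(0)$ is the integral in (1.4). ∎

### 4.2. Proof of Theorem 1.8

We reduce to finite $d$ by a Schur complement. Fix $R>0$ and $0<\rho'<\rho$. The covariant matrices with
$$\|A\|_*=\sum_ke^{\rho'|k|}\sup_\omega\|A_{0k}(\omega)\|<\infty$$
form a Banach algebra, and they all have rate $\rho'$. By dominated convergence, we can choose $p=p_j$ with $R\|(1-p)K\|_*<1$. For $|z|<R$, define
$$W=\big(1-z(1-p)K\big)^{-1},\qquad B=zpKW,\qquad U=1-B(1-p).$$
Since $(1-p)B=0$, we have $U^{-1}=1+B(1-p)$ and
$$1-zK=(1-B)W^{-1}=U\,(1-Bp)\,W^{-1}. \tag{4.1}$$
With respect to $\mathcal B=p\mathcal B\oplus(1-p)\mathcal B$, the middle factor is $h_z\oplus1$. Here $h_z$ is a covariant operator with the finite-dimensional fiber $p\mathcal B$. It is holomorphic in $z$, and $h_0=1$. By Lemma 2.2, Theorem 1.3 applies to $h_z$ for all $|z|<R$ outside a polar set.

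The operators $U^{\pm1}$ and $W^{\pm1}$ are covariant. They are bounded, uniformly in $\omega$, on each $X_{\alpha,\beta}$ with $|\alpha|,|\beta|<\rho'$. So $W$ carries the solutions of $h_zw=0$ bijectively to those of $(1-zK)u=0$, with the same growth rates. Likewise, $W(G^J\oplus1)U^{-1}$ is the required Green's function. This proves (a) and (b) within $(-\rho',\rho')$.

Now let $R\to\infty$ and $\rho'\to\rho$ along sequences. The spaces $\mathcal E_\lambda$ do not depend on these choices, and a countable union of Borel polar sets is polar. Property (c) follows from (a) and (b), as in §3.2.1.

Finally, let $\mathcal B$ be a Hilbert space and assume (1.5). Take $R>|z|$ and $\rho'>|a|$. Let $e=1_{[0,t]}(|h_z^a|)$, and let $e'$ be the range projection of $W^ae$. Polar decomposition gives $\tau(e')=\tau(e)$. By (4.1), $\|(1-zK)^au\|\le Ct\|u\|$ on the range of $e'$. This range therefore meets the spectral subspace of $|(1-zK)^a|$ for $(Ct,\infty)$ only in $0$. Consequently,
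$$n_{h_z^a}(t)=\tau(e')\le n_{(1-zK)^a}(Ct).$$
By (1.5) and Lemma 2.1(3),
$$\ell_{h_z}(a)=\int\log t\,dn_{h_z^a}(t)>-\infty.$$
So Theorem 1.3 applies to $h_z$ for all large $R$ and all $\rho'$ close to $\rho$. ∎

### 4.3. Proof of Corollary 1.9

Fix an integer $\rho\geq1$. We claim that for $\mu$ large, depending on $\rho$, the operator $K=(L+\mu)^{-1}$ exists on $L^2$ and satisfies
$$\|e^{-\psi}Kf\|_{H^1}\le C\|e^{-\psi}f\|_{L^2} \tag{4.2}$$
for all bounded Lipschitz functions $\psi=\psi(x)$ with $|\psi'|\le\rho$.

In the elliptic case, the form of $e^{-\psi}(L+\mu)e^{\psi}$ is uniformly coercive for large $\mu$, and (4.2) follows from the Lax–Milgram lemma. In the mixed-type case, $(\partial_x+\mu)^{-1}$ has norm at most $(\mu-\rho)^{-1}$ in the weighted $L^2$ space, while the sum of the shift terms has norm at most $\sum_j\|A_j\|_\infty e^{\rho|r_j|}$. A Neumann series gives the weighted $L^2$ bound, and the equation then bounds the derivative.

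Taking $\psi=-\rho\min(|x-m|,s)$ in (4.2) and letting $s\to\infty$, we see that $K_{nm}$ maps $L^2$ of a cell to $H^1$ of a cell with norm $O(e^{-\rho|n-m|})$. By Rellich's theorem, $K$ satisfies the hypotheses of Theorem 1.8. For $p_j$ we take any finite rank orthogonal projections increasing to the identity.

For $f\in\mathcal X$, the function $Kf$ is a weak solution of $(L+\mu)w=f$. It is the only one in $\mathcal X$. In the elliptic case, this follows by testing the homogeneous equation against $\zeta_s^2e^{-2\rho|x|}w$, where $\zeta_s$ cuts off between $|x|=s$ and $|x|=s+1$. Coercivity then gives
$$\|\zeta_se^{-\rho|x|}w\|^2_{L^2}\le C\int_{s<|x|<s+1}e^{-2\rho|x|}|w|^2\longrightarrow0 .$$
In the mixed-type case, it follows from the contraction estimate above, with $\psi=\rho|x|$.

Thus, within $\mathcal X$, the equation $Lu=Eu$ is equivalent to $(1-zK)u=0$ with $z=E+\mu$. Applying Theorem 1.8 for $\rho=1,2,\dots$ proves the first assertion.

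If $L$ is self-adjoint, then $1-zK=(L-E)(L+\mu)^{-1}$. For $t\le\frac12$, this gives
$$n_{1-zK}(t)\le\nu\big([E-2|z|t,\,E+2|z|t]\big),$$
so the assumption on $\nu$ implies (1.5) with $a=0$.

On the strip, take $a\in\pi(\mathbb N+\frac12)$. The symbol of $e^{-ax}(-\Delta)e^{ax}$ on the $j$-th transverse mode is $\pi^2j^2-(a+i\xi)^2$, which has modulus at least $\pi a/2$. For large $a$, the operator $L^a-E$, where $L^a=e^{-ax}Le^{ax}$, therefore has a uniformly bounded inverse. For $\rho>a$, the operator $e^{-ax}(1-zK)e^{ax}$ has the bounded inverse $1+z(L^a-E)^{-1}$. The weights $e^{ax}$ and $e^{an}$ differ by a bounded invertible factor, so (1.5) holds. ∎

### 4.4. Proof of Corollary 1.10

Let $Z$ be multiplication by $e^{2\pi i(x+n\vartheta)}$. Then $SZ=e^{2\pi i\vartheta}ZS$, and $\tau(S^jZ^k)=0$ unless $j=k=0$. The substitution $S\mapsto Z$, $Z\mapsto S^{-1}$ preserves these relations. It carries $(\widehat H-E)^a$ to
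$$H_y=S+S^{-1}+v(x+n\vartheta+iy)-E,\qquad y=-a/2\pi .$$
Hence the squared absolute values of the two operators have the same moments. By Lemma 2.1(3), $\ell_{\widehat H-E}(a)=\ell_{H_y}(0)$.

A triangular minor gives $\ell_{H_y}(b)\ge|b|$, and the operator norm gives $\ell_{H_y}(b)\le|b|+o(1)$ as $|b|\to\infty$. The Lyapunov exponents of $H_y$ are those of its transfer matrices, namely $\pm\gamma(E,y)$. Theorem 1.3(3) now shows that $\ell_{H_y}(b)=\max\{|b|,\gamma(E,y)\}$. In particular, $\ell_{\widehat H-E}(a)=\gamma(E,y)\ge0$. ∎

## Appendix A: Traces of Differences of Idempotents

We recall why $\operatorname{tr}(P-Q)$ is an integer when $P$ and $Q$ are bounded idempotents on a Hilbert space and $P-Q$ is of trace class. For orthogonal projections, see [ASS].

Let $A=Q:\operatorname{ran}P\to\operatorname{ran}Q$ and $B=P:\operatorname{ran}Q\to\operatorname{ran}P$. Then $1-BA$ and $1-AB$ are of trace class. The trace formula for the Fredholm index [H, Proposition 19.1.14] gives
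$$\operatorname{ind}A=\operatorname{tr}(1-BA)-\operatorname{tr}(1-AB)=\operatorname{tr}\big((P+Q)(P-Q)\big).$$
Finally, $(P+Q)(P-Q)=P-Q+[Q-P,P]$, and the commutator has trace zero.

## Appendix B: Measurability

Regard $H(\omega)$ as a strongly measurable bounded operator on the separable Hilbert space $X_{\alpha,\beta}$. Let $H^\dagger$ be its adjoint in that space.

The orthogonal projection onto $\ker H$ is the strong limit of $(1+kH^\dagger H)^{-1}$ as $k\to\infty$, so it is strongly measurable. Its trace is $\dim\ker H$. Applying Gram–Schmidt orthogonalization to the projections of the coordinate vectors gives a measurable orthonormal basis of $\ker H$.

If $\alpha,\beta\in J$ and $f$ is finitely supported, then $G^Jf$ is the unique solution of $Hu=f$ in $X_{\alpha,\beta}$. It is therefore the limit of $(H^\dagger H+k^{-1})^{-1}H^\dagger f$, and is measurable. In §4.3, the resolvent $K$ is strongly measurable, being a strong limit of Galerkin approximations in the elliptic case and a Neumann series in the mixed-type case.
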